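\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\sH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Moments of the number of facets of random strongly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be the intersection of all translates of a strictly convex regular
body $K\subset\R^d$ which cover $n$ independent uniform points from $K$. We
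prove that the number of $K$-facets of $Q_n$ converges in distribution, together
with its mean and variance, with no further assumption on $K$. All moments
converge if $\partial K$ is infinitely smooth. On the other hand, for a typical
origin symmetric body in dimension $d\geq3$, every moment of order greater than
four is infinite for every $n>d$. The main tool is a second moment bound for the
number of transversal common points of $d$ translates of an arbitrary convex
surface, which we derive from the Brunn--Minkowski inequality.
\end{abstract}

\maketitle

\begin{center}{\sc List of notation}\end{center}

\noindent
\begin{tabular}{cl}
$B_r(x)$, $B_r$ & -- closed balls of radius $r$ centred at $x$ and at the origin,\\
$K\ominus A$ & -- the Minkowski difference $\{x:x+A\subseteq K\}$,\\
$V_j$, $\sH_j$ & -- the $j$th intrinsic volume and the $j$-dimensional Hausdorff measure,\\
$g$, $\nu$ & -- the gauge function of $K$ and the unit vector $\nabla g/|\nabla g|$,\\
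$A\preceq B$ & -- the symmetric matrix $B-A$ is positive semidefinite,\\
$c$, $C$ & -- positive constants, whose values may change from line to line.
\end{tabular}

\medskip\noindent
Throughout, $d\geq2$ and $K$ is a convex body with
$B_r\subseteq K\subseteq B_R$. A point $z\in\partial K$ is \emph{regular} if $g$
is differentiable at $z$. The body is regular if all its boundary points are, and
then $g$ is of class $C^1$ away from the origin.

\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be independent points with the uniform distribution on a
strictly convex regular body $K$. Put
\[
 X_n:=K\ominus\{\xi_1,\dots,\xi_n\},\qquad
 Q_n:=K\ominus X_n=\bigcap_{x\in X_n}(K-x).
\]
The set $Q_n$ is the \emph{$K$-hull} of the sample. Its \emph{$K$-facets} are
those sets $Q_n\cap(\partial K-x)$, $x\in X_n$, which have positive
$\sH_{d-1}$-measure. Denote their number by $F_n$.

Unlike the number of facets of the ordinary convex hull, $F_n$ does not grow with
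the sample. For the disk, Fodor, Kevei and V\'igh \cite{FKV} found that
$\E F_n\to\pi^2/2$. The variance was studied in \cite{FV}, and other planar
bodies in \cite{FPV}. Marynych and Molchanov \cite{MM} explained this behaviour
in all dimensions. They proved that $nX_n$ converges in distribution to the
Poisson zero cell
\[
 Z:=\bigcap_i\{x:\ip x{u_i}\leq t_i\},
\]
where $\{(t_i,u_i)\}$ is a Poisson process on $(0,\infty)\times\mathbb S^{d-1}$
with intensity $V_d(K)^{-1}\dd t\,S_{d-1}(K,\mathrm du)$, and $S_{d-1}(K,\cdot)$
is the surface area measure. They also defined a combinatorial
$\mathfrak f$-vector of $Q_n$ and proved its convergence with all moments. Their
approach has since been extended to other families of transformations \cite{KMM}
and to peelings \cite{MS}.

The last component of the $\mathfrak f$-vector counts $d$-tuples of sample
points. This is not the same as counting $K$-facets, because one tuple may lie on
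the boundaries of many translates of $K$. The limit theorem for $F_n$ in
\cite[Corollary~6.6]{MM} has two additional hypotheses. For convergence in
distribution, $K$ must be a generating set, that is, nonempty intersections of its
translates must be summands of $K$. For convergence of moments, $K$ must also have
the \emph{finite boundary intersection property}: the number of common points of
$d$ translates of $\partial K$ must be essentially bounded. It is conjectured in
\cite[Section~6.3]{MM} that every origin symmetric strictly convex body has this
property.

We examine what remains true without these hypotheses.
Theorem~\ref{thm:limit} shows that neither is needed for the convergence of the
law, the mean and the variance of $F_n$, and that all moments converge if
$\partial K$ is of class $C^\infty$. Theorem~\ref{thm:typical} shows that some
restriction is unavoidable for higher moments. If $d\geq3$, then for most origin
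symmetric bodies, in the sense of Baire category, $\E F_n^p=\infty$ whenever
$p>4$ and $n>d$, although the limit law has all moments.

In particular, the conjecture is false. This consequence should be credited in
essence to Greilhuber, Schildkraut and Tidor \cite{GST}. In their work on unit
distances, they showed that $d$ translates of the unit sphere of a typical norm
can have arbitrarily many common points, in a way that is stable under
perturbations. We follow their idea of inserting a crinkled patch in the
boundary. Our construction also bounds the probability of such configurations
from below and ensures that the common points produce $K$-facets.

Thus, the convergence of variances cannot rest on a bound of B\'ezout type. Its
substitute is Theorem~\ref{thm:L2}, by which the number of transversal common
points of $d$ translates of any convex surface is locally square integrable. We
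bound the density of pairs of such points by minors of the Hessian of the
covariogram of $K$, using a formula of Meyer, Reisner and Schmuckenschl\"ager
\cite{MRS}. These minors are integrable because the covariogram is log-concave.

Our results supplement the limit theory of \cite{MM} and rely on it. They leave
open the moments of order $2<p\leq4$ for general bodies, and we do not compute
the limiting variance.

Section~\ref{sec:vertices} relates $K$-facets to common points of translates of
$\partial K$, and Section~\ref{sec:moments} estimates the number of these points.
The two theorems on $F_n$ are stated and proved in Section~\ref{sec:limit}. An
integral formula is deferred to the Appendix.

\section{Vertices and $K$-facets}\label{sec:vertices}

\subsection{Common points of translates}

For $y=(y_1,\dots,y_d)\in(\R^d)^d$, put
\[
 Y(y)=Y_K(y):=\bigcap_{i=1}^d(\partial K-y_i).
\]
A point $x\in Y(y)$ is \emph{transversal} if all $x+y_i$ are regular and
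\[
 D(x,y):=\big|\det\big(\nu(x+y_1),\dots,\nu(x+y_d)\big)\big|>0.
\]
The vectors of the basis dual to these normals have length at most $1/D(x,y)$, so
that
\begin{equation}\label{eq:cramer}
 D(x,y)\,|v|\leq\sum_{i=1}^d|\ip v{\nu(x+y_i)}|,\qquad v\in\R^d.
\end{equation}
Let $N_\rho(y)$ be the number of transversal points of $Y(y)$ in $\Int B_\rho$.

\begin{lemma}\label{lem:first}
Let $K$ be regular. For measurable $\varphi\geq0$ and $\sigma\in[0,1]$,
\[
 \int_{(\R^d)^d}\ \sum_{x\in Y(y):\,D(x,y)\leq\sigma}\varphi(x)\dd y
 \leq\sigma\,\sH_{d-1}(\partial K)^d\int_{\R^d}\varphi(x)\dd x .
\]
In particular, for almost all $y$, the set $Y(y)$ is finite and consists of
transversal points.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fibration} to $G(x,y)=(g(x+y_i)-1)_{i\leq d}$. For fixed $x$,
the zero set is $(\partial K-x)^d$, and the ratio of the two determinants is
$D(x,y)$. The last claim follows by taking $\sigma=1$ and $\sigma=0$, with
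$\varphi$ the indicator of a large ball.
\end{proof}

\begin{lemma}\label{lem:persist}
Let regular bodies $K_k$ with gauges $g_k$ converge to $K$.
\begin{enumerate}
\item[(i)] If $z\in\partial K$ is regular and $z_k\to z$, then
$\nabla g_k(z_k)\to\nabla g(z)$.
\item[(ii)] If $x\in Y_K(y)$ is transversal, then, for all large $k$, there are
$x_k\in Y_{K_k}(y)$ with $x_k\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\nabla g_k(z_k)$ are bounded, and each of their limit points is a
subgradient of $g$ at $z$. This gives (i). For (ii), let $L$ be the matrix with
rows $\nabla g(x+y_i)$, and put $G_k(w):=(g_k(w+y_i)-1)_{i\leq d}$. By (i), the
map $w\mapsto w-L^{-1}G_k(w)$ is $\frac12$-Lipschitz on a fixed small ball around
$x$ for all large $k$. Since $G_k(x)\to0$, it has a fixed point $x_k$ with
$|x_k-x|\leq2|L^{-1}G_k(x)|$.
\end{proof}

\subsection{Facets of the random hull}

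In this subsection $K$ is strictly convex and regular. Two distinct translates of
$\partial K$ cannot have equal normals at a common point, and they have no other
common point if the normals are opposite. Hence their intersection is
$\sH_{d-1}$-null, and different translates give different $K$-facets.

An index $i\leq n$ is \emph{active} at $x\in X_n$ if $x+\xi_i\in\partial K$. By
Lemma~\ref{lem:first} and independence, almost surely no point has more than $d$
active indices. A point of $X_n$ with exactly $d$ active indices is called a
\emph{vertex}. Almost surely all vertices are transversal. We write $D(x)$ for
the corresponding determinant, and put
\[
 T_n:=\text{the number of vertices of }X_n,\qquad
 \rho_n:=\max_{x\in X_n}|x|\in(0,2R].
\]

\begin{lemma}\label{lem:facets}
Almost surely, every $x\in X_n$ which gives a $K$-facet is a vertex, so that
$F_n\leq T_n$. Furthermore, for each $\sigma>0$, there is a $\delta(\sigma)>0$
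such that, if $\rho_n\leq\delta(\sigma)$, then every vertex $x$ with
$D(x)>\sigma$ gives a $K$-facet.
\end{lemma}

\begin{proof}
For $x\in X_n$ and $z\in\partial K$,
\begin{equation}\label{eq:inQ}
 z-x\in Q_n\quad\text{if and only if}\quad z+(X_n-x)\subseteq K.
\end{equation}
In this case $\nu(z)$ belongs to the normal cone of $X_n$ at $x$. This cone is
generated by the normals $\nu(x+\xi_i)$ with active $i$, see
\cite[Theorem~2.2.1]{Sch}. If there are fewer than $d$ of them, all such $\nu(z)$
are orthogonal to one unit vector $e$. The points $z$ then lie on the cylinder
circumscribed about $K$ in direction $e$. By strict convexity there is at most one
on each generator, so they form an $\sH_{d-1}$-null set.

Now let $x$ be a vertex with active normals $\nu_1,\dots,\nu_d$ and
$D(x)>\sigma$. Choose $z_0\in\partial K$ with normal
$u:=\sum\nu_i/|\sum\nu_i|$. Each $v\in X_n-x$ satisfies $\ip v{\nu_i}\leq0$, so
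that $\ip vu\leq-\sigma|v|/d$ by \eqref{eq:cramer}. Choose
$\delta=\delta(\sigma)<r/4$ so that $|\nu(w)-\nu(z)|\leq\sigma/d$ whenever
$z\in\partial K$ and $|w-z|\leq3\delta$. If $\rho_n\leq\delta$ and
$z\in\partial K\cap B_\delta(z_0)$, convexity yields
\[
 g(z+v)\leq g(z)+\ip{\nabla g(z+v)}v\leq1,\qquad v\in X_n-x .
\]
By \eqref{eq:inQ}, $Q_n$ contains $(\partial K\cap B_\delta(z_0))-x$.
\end{proof}

\subsection{Stable vertices}

Let $K$ be arbitrary, $A=\{y_1,\dots,y_n\}$ and $X=K\ominus A$.

\begin{definition}\label{def:stable}
A transversal point $x\in Y(y_1,\dots,y_d)$ is a \emph{stable vertex} of $X$ if
$x+y_i\in\Int K$ for all $i>d$, and there is a regular point $z\in\partial K$
such that
\begin{enumerate}
\item[(a)] $\nu(z)$ is a linear combination of $\nu(x+y_1),\dots,\nu(x+y_d)$
with strictly positive coefficients;
\item[(b)] $z+v\in\Int K$ for every nonzero $v\in X-x$.
\end{enumerate}
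\end{definition}

\begin{lemma}\label{lem:stable}
Suppose that $X$ has $m$ stable vertices and that strictly convex regular bodies
$K_k$ converge to $K$. Then the $K_k$-hull of $A$ has at least $m$ facets for all
large $k$.
\end{lemma}

\begin{proof}
Take $x,z$ as in the definition and $x_k\to x$ as in Lemma~\ref{lem:persist}. Then
$x_k\in X^{(k)}:=K_k\ominus A$ for large $k$. By the argument giving
\eqref{eq:inQ}, it suffices to find a $\delta>0$ such that
$z'+(X^{(k)}-x_k)\subseteq K_k$ for all large $k$ and all
$z'\in\partial K_k\cap B_\delta(z)$.

If there is none, then, along a subsequence, there are $z_k\in\partial K_k$ and
$v_k\in X^{(k)}-x_k$ with $z_k\to z$ and $g_k(z_k+v_k)>1$. We may assume that
$v_k\to v\in X-x$ and $v_k/|v_k|\to e$. By (b), $v=0$. Convexity gives
\[
 \ip{\nabla g_k(x_k+y_i)}{v_k}\leq0\quad(i\leq d),\qquad
 \ip{\nabla g_k(z_k+v_k)}{v_k}>0 .
\]
By Lemma~\ref{lem:persist}(i), $\ip{\nu(x+y_i)}e\leq0$ for $i\leq d$ and
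$\ip{\nu(z)}e\geq0$. In view of (a), the unit vector $e$ is orthogonal to $d$
linearly independent vectors, which is impossible.
\end{proof}

\section{Moments of the number of common points}\label{sec:moments}

\subsection{Arbitrary convex bodies}

\begin{theorem}\label{thm:L2}
There is a constant $C=C(d,r,R)$ such that, for every convex body $K$ with
$B_r\subseteq K\subseteq B_R$,
\begin{equation}\label{eq:L2}
 \int_{(\R^d)^d}N_\rho(y)\big(N_\rho(y)-1\big)\dd y\leq C\rho^{d+1},
 \qquad0<\rho\leq4R .
\end{equation}
\end{theorem}

\begin{proof}
\textsc{Step 1. Reductions.}
Approximate $K$ by strictly convex bodies $K_k$ with $C^\infty$ boundaries and
$K\subseteq K_k\subseteq2K$. By Lemmas~\ref{lem:first} and \ref{lem:persist}, for
almost all $y$, the number $N_\rho(y)$ is at most the lower limit of the
corresponding numbers for $K_k$. By Fatou's lemma, we may therefore assume that
$K$ is strictly convex and infinitely smooth.

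It also suffices to treat $\rho\leq r/2$. Indeed, this case and
Lemma~\ref{lem:first} bound the integral of $N_{r/2}^2$. Translating all $y_i$ by
one vector translates $Y(y)$, so the same bound holds for any open ball of radius
$r/2$, and a bounded number of these cover $B_{4R}$.

\smallskip\noindent\textsc{Step 2. The density of pairs.}
For $0<|v|<r$, put $\Sigma_v:=\partial K\cap(\partial K-v)$. For $z\in\Sigma_v$,
write $\nu=\nu(z)$ and $\nu'=\nu(z+v)$, and let $\theta$ be the angle between these
vectors. Strict convexity gives
\begin{equation}\label{eq:signs}
 \ip\nu v<0<\ip{\nu'}v .
\end{equation}
Since $\ip z\nu\geq r$ and $\ip z{\nu'}\geq r-|v|>0$, we also have
\begin{equation}\label{eq:angle}
 2\cos(\theta/2)=|\nu+\nu'|\geq r/R .
\end{equation}
Thus $0<\theta<\pi$, and $\Sigma_v$ is a compact $(d-2)$-dimensional manifold
depending smoothly on $v$. Equip it with the measure
$\mathrm d\mu_v:=(\sin\theta)^{-1}\mathrm d\sH_{d-2}$.

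Apply Lemma~\ref{lem:fibration} with $w=(x,x')$, where $x\neq x'$ range over
$\Int B_\rho$, to the $2d$ functions $g(x+y_i)-1$ and $g(x'+y_i)-1$. The lengths
of the gradients cancel, and the left-hand side of \eqref{eq:L2} becomes
\begin{equation}\label{eq:pairs}
 \int_{B_\rho}\int_{B_\rho}q(x'-x)\dd x\dd x'
 \leq V_d(B_\rho)\int_{B_{2\rho}}q(v)\dd v,
\end{equation}
where
\[
 q(v):=\int_{\Sigma_v^d}|\det(\nu_1,\dots,\nu_d)|\,
 |\det(\nu'_1,\dots,\nu'_d)|\dd\mu_v^{\otimes d}.
\]
Introduce the positive semidefinite matrices
\[
 A:=\int\nu\otimes\nu\dd\mu_v,\qquad A':=\int\nu'\otimes\nu'\dd\mu_v,\qquad
 W:=\int(\nu-\nu')\otimes(\nu-\nu')\dd\mu_v .
\]
By the Cauchy--Schwarz inequality and the Cauchy--Binet formula,
\begin{equation}\label{eq:CS}
 q(v)\leq d!\,(\det A\,\det A')^{1/2}\leq d!\,\det(A+A').
\end{equation}

\smallskip\noindent\textsc{Step 3. One eigenvalue of $A+A'$ is bounded.}
Consider the points within distance $\eps$ of $K\cap(K-v)$ whose nearest point in
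this body lies on the ridge $\Sigma_v$. They fill the volume
$\frac12\eps^2\int_{\Sigma_v}\theta\dd\sH_{d-2}+O(\eps^3)$. The local Steiner
formula and the nonnegativity of curvature measures \cite[Section~4.2]{Sch} yield
\[
 \int_{\Sigma_v}\theta\dd\sH_{d-2}\leq2\pi V_{d-2}\big(K\cap(K-v)\big)
 \leq2\pi V_{d-2}(B_R).
\]
Together with \eqref{eq:angle}, this gives
\[
 \tr W=\int_{\Sigma_v}\frac{2\sin(\theta/2)}{\cos(\theta/2)}\dd\sH_{d-2}
 \leq b:=\frac{4\pi R}rV_{d-2}(B_R).
\]
For $e=v/|v|$, the opposite signs in \eqref{eq:signs} imply
$\ip\nu e^2+\ip{\nu'}e^2\leq\ip{\nu-\nu'}e^2$. Hence $\ip{(A+A')e}e\leq b$, and the
least eigenvalue of $A+A'$ is at most $b$. Let $s_{d-1}$ denote the $(d-1)$st
elementary symmetric function of the eigenvalues. Then \eqref{eq:CS} yields
\begin{equation}\label{eq:minors}
 q(v)\leq d!\,b\,s_{d-1}(A+A').
\end{equation}

\smallskip\noindent\textsc{Step 4. The covariogram.}
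Put $\gamma(v):=V_d(K\cap(K-v))$. For a test function $\varphi$ supported in
$\{0<|v|<r\}$, two applications of the divergence theorem and the coarea formula
for $(z,z')\mapsto z'-z$ give
\begin{align*}
 \int\gamma\,\nabla^2\varphi\dd v
 &=\int_K\int_K\nabla^2\varphi(z'-z)\dd z\dd z'\\
 &=-\int_{(\partial K)^2}\varphi(z'-z)\,\nu(z)\otimes\nu(z')\dd\sH_{d-1}^{\otimes2}
 =-\int\varphi(v)\int\nu\otimes\nu'\dd\mu_v\dd v .
\end{align*}
Thus $\gamma$ is smooth on this domain and
$\nabla^2\gamma=-\int\nu\otimes\nu'\dd\mu_v$, as in \cite[Theorem~2.5]{MRS}. It
follows that $A+A'=W-2\nabla^2\gamma$.

By the Brunn--Minkowski inequality, $\psi:=-\log\gamma$ is convex. Therefore,
\[
 -\nabla^2\gamma=\gamma\,(\nabla^2\psi-\nabla\psi\otimes\nabla\psi)
 \preceq V_d(K)\nabla^2\psi,
\]
and so
\begin{equation}\label{eq:hessian}
 A+A'\preceq\nabla^2\Psi,\qquad\Psi(v):=\tfrac b2|v|^2+2V_d(K)\psi(v).
\end{equation}
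On $B_r$ we have $\gamma\geq V_d(B_{r/2})$, and $\gamma$ is Lipschitz with a
constant depending only on $d$ and $R$. Hence the convex function $\Psi$ is
$\ell$-Lipschitz on $B_r$, with $\ell=\ell(d,r,R)$.

The quantity $s_{d-1}(\nabla^2\Psi)$ is the sum of $d$ principal minors. The $j$th
of them is the Hessian determinant of the restriction of $\Psi$ to a hyperplane
$\{v_j=t\}$. For $t\neq0$, its integral over the section of $B_{2\rho}$ is the
volume of the gradient image of this convex restriction, and so is at most
$(2\ell)^{d-1}$. Integrating over $|t|\leq2\rho$, we obtain
\[
 \int_{B_{2\rho}}s_{d-1}(\nabla^2\Psi)\dd v\leq4d(2\ell)^{d-1}\rho .
\]
Since $s_{d-1}$ is increasing on positive semidefinite matrices,
\eqref{eq:pairs}, \eqref{eq:minors} and \eqref{eq:hessian} prove \eqref{eq:L2}.
\end{proof}

\subsection{Smooth bodies}

For smooth boundaries we use Yomdin's method of approximation by Taylor
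polynomials, see \cite{YC}. Related moment bounds for zeros of Gaussian fields can
be found in \cite{AL}.

\begin{proposition}\label{prop:smooth}
Let $\partial K$ be of class $C^k$, $k\geq2$, and let $0<p<k/(2d)$. Then
$\int N_\rho(y)^p\dd y\leq C\rho^d$ for all $\rho>0$, where $C=C(K,k,p)$.
\end{proposition}

\begin{proof}
We claim that, for all $y$ and $\sigma\in(0,1]$, at most $C\sigma^{-2d/k}$ points
$x\in Y(y)$ have $D(x,y)>\sigma$. Call these points good.

Choose a compactly supported $C^k$ function $\tilde g$ which agrees with $g$ near
$\partial K$, and put $G(x):=(\tilde g(x+y_i)-1)_{i\leq d}$. The derivatives of $G$
up to order $k$ are bounded uniformly in $y$. By \eqref{eq:cramer},
$|G'(x)v|\geq c_0\sigma|v|$ at a good point $x$, with $c_0=c_0(K)>0$. Put
$h:=\eps\sigma$ and $h_1:=\eps\sigma^{2/k}\geq h$, where $\eps=\eps(K,k)$ is
small. Then
\[
 |G(x+v)-G'(x)v|\leq\tfrac14|G'(x)v|,\qquad|v|\leq2h .
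\]
In particular, the balls $B_h(x)$ around good points are disjoint.

Cover $Y(y)$, whose diameter is at most $2R$, by $Ch_1^{-d}$ balls of radius
$h_1$. For one of them, say $B_{h_1}(a)$, let $P$ be the Taylor polynomial of $G$
at $a$ of degree $k-1$. If $\eps$ is small enough, then
$|G-P|\leq C\eps^k\sigma^2\leq c_0\sigma h/4$ on $B_{2h_1}(a)$. Pick a regular
value $w$ of $P$ with $|w|\leq c_0\sigma h/4$. For each good $x\in B_{h_1}(a)$,
\[
 |P(x+v)-w-G'(x)v|\leq\tfrac34|G'(x)v|,\qquad|v|=h .
\]
By homotopy invariance of the degree, $P=w$ has a solution in $B_h(x)$. By
B\'ezout's theorem this system has at most $(k-1)^d$ nondegenerate solutions,
which proves the claim.

The claim and Lemma~\ref{lem:first} show that $\{y:N_\rho(y)\geq t\}$ has measure
at most $C\rho^dt^{-k/(2d)}$ for $t\geq1$. It remains to integrate over $t$.
\end{proof}

\section{Limit theorems for the number of $K$-facets}\label{sec:limit}

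\subsection{Main results}

Let $f_0(Z)$ be the number of vertices of the zero cell.

\begin{theorem}\label{thm:limit}
Let $K$ be strictly convex and regular. Then $F_n$ converges in distribution to
$f_0(Z)$, and
\begin{equation}\label{eq:moments}
 \lim_{n\to\infty}\E F_n^p=\E f_0(Z)^p<\infty
\end{equation}
for $0<p\leq2$. If $\partial K$ is of class $C^k$, then \eqref{eq:moments} also
holds for $0<p<k/(2d)$. In particular, it holds for all $p>0$ if $\partial K$ is of
class $C^\infty$.
\end{theorem}

Thus the value of $\E f_0(Z)$ computed in \cite[Section~6.1]{MM} is the limit of
$\E F_n$ for every such body. For origin symmetric $K$ it equals
$2^{-d}d!\,V_d(\Pi K)V_d((\Pi K)^o)$, where $\Pi K$ is the projection body and
$(\Pi K)^o$ is its polar.

\begin{theorem}\label{thm:typical}
Let $d\geq3$. In the space of origin symmetric convex bodies with the Hausdorff
metric, there is a comeagre set of strictly convex regular bodies $K$ for which
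\[
 \E F_n^p=\infty\quad\text{for all }p>4\text{ and all }n\geq d+1 .
\]
\end{theorem}

None of these bodies has the finite boundary intersection property, since this
property and Lemma~\ref{lem:facets} would make $F_n$ essentially bounded.

\subsection{Proof of Theorem~\ref{thm:limit}}

For a $d$-element set $I\subseteq\{1,\dots,n\}$, put $\xi_I:=(\xi_i)_{i\in I}$ and
$T_I:=\card(Y(\xi_I)\cap X_n)$. Let $M_n$ be the number of sets $I$ with
$T_I\geq1$. Then
\[
 F_n\leq T_n=M_n+U_n,\qquad U_n:=\sum_I(T_I-1)_+ .
\]
Vertices of $X_n$ correspond to $(d-1)$-dimensional faces of the polar body
$X_n^o$, and their active indices correspond to the sets $(K-\xi_i)^o$ which meet
these faces, see the proof of \cite[Lemma~4.2]{MM}. Hence $M_n$ is the quantity
denoted there by $\mathfrak f_{d-1}(Q_n)$. We use \cite[Theorems~6.1 and~6.2]{MM}:
\emph{for every strictly convex regular $K$, the variables $M_n$ converge in
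distribution to $f_0(Z)$, and all their moments converge to those of $f_0(Z)$,
which are finite.}

\smallskip\noindent\textsc{Step 1. Two tail estimates.}
Choose unit vectors $u_1,\dots,u_m$ such that each unit vector has inner product at
least $3/4$ with one of them. For $0<t\leq R$, the set
\[
 \{sz:\ z\in\partial K,\ |\nu(z)-u_j|<1/4,\ 1-t/R\leq s\leq1\}
\]
has volume at least $ct$. If it contains a sample point $sz$, then
$\ip x{\nu(z)}\leq t$ for all $x\in X_n$. If this happens for every $j$, then
$\rho_n\leq2t$. As $\rho_n\leq2R$, it follows that
\begin{equation}\label{eq:tail}
 \P\{n\rho_n>t\}\leq Ce^{-ct},\qquad t>0 .
\end{equation}

Let $H_n$ be the number of $i\leq n$ such that $\xi_i$ is within distance $\rho_n$
of $\partial K$. On $\{n\rho_n\leq t\}$, it is bounded by a binomial variable with
mean at most $Ct$. By \eqref{eq:tail} and the exponential Markov inequality,
$\P\{H_n>Ct\}\leq Ce^{-ct}$. Thus all moments of $n\rho_n$ and $H_n$ are bounded in
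$n$. From now on, $n\geq2d$.

\smallskip\noindent\textsc{Step 2. Vertices give facets.}
By Lemma~\ref{lem:first} with $\varphi(x)=\P\{x\in X_{n-d}\}$, the expected number
of vertices with $D(x)\leq\sigma$ is at most
\[
 C\sigma\binom nd\E V_d(X_{n-d})\leq C\sigma n^d\,\E\rho_{n-d}^d\leq C\sigma .
\]
Lemma~\ref{lem:facets} gives
$\P\{F_n\neq T_n\}\leq\P\{\rho_n>\delta(\sigma)\}+C\sigma$. Letting first
$n\to\infty$ and then $\sigma\to0$, we obtain
\begin{equation}\label{eq:FT}
 \P\{F_n\neq T_n\}\to0 .
\end{equation}

\smallskip\noindent\textsc{Step 3. Repeated tuples.}
For $p\geq1$, H\"older's inequality gives $U_n^p\leq M_n^{p-1}\sum_I(T_I-1)_+^p$.
By exchangeability, it suffices to consider $I=\{n-d+1,\dots,n\}$. Since
$X_n\subseteq X_{n-d}$, each index outside $I$ which is active at some point of
$X_n$ is counted by $H_{n-d}$. Therefore,
\[
 M_n\leq(d+H_{n-d})^d,\qquad T_I\leq N_{2\rho_{n-d}}(\xi_I).
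\]
The tuple $\xi_I$ has a bounded density and is independent of
$(H_{n-d},\rho_{n-d})$. Hence
\begin{equation}\label{eq:U}
 \E U_n^p\leq Cn^d\,\E\Big[(d+H_{n-d})^{d(p-1)}
 \int\big(N_{2\rho_{n-d}}(y)-1\big)_+^p\dd y\Big].
\end{equation}
For $p=2$, the integral is at most $C\rho_{n-d}^{d+1}$ by Theorem~\ref{thm:L2}.
Step~1 and the Cauchy--Schwarz inequality then yield
\[
 \E U_n^2\leq C/n .
\]
Together with \eqref{eq:FT}, this shows that $\P\{F_n\neq M_n\}\to0$, and the
convergence in distribution follows. Moreover, the variables
$F_n^2\leq2M_n^2+2U_n^2$ are uniformly integrable, which proves \eqref{eq:moments}
for $p\leq2$.

If $\partial K$ is of class $C^k$ and $2<p<k/(2d)$, choose $p'\in(p,k/(2d))$. By
\eqref{eq:U}, Proposition~\ref{prop:smooth} and Step~1, the moments $\E U_n^{p'}$
are bounded. Hence the variables $F_n^p$ are uniformly integrable.\qed

\subsection{Proof of Theorem~\ref{thm:typical}}

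The proof rests on the following construction.

\begin{lemma}\label{lem:construction}
Let $d\geq3$, $n\geq d+1$ and $\eps\in(0,1/2)$, and let $L$ be origin symmetric,
strictly convex and regular. There is a $c>0$ with the following property. For all
large $m$, there are an origin symmetric convex body $L_m$ with
$(1-\eps)L\subseteq L_m\subseteq L$, and a set $E_m\subseteq(\Int L_m)^n$ of
measure at least $cm^{-4}$, such that $L_m\ominus\{y_1,\dots,y_n\}$ has at least
$cm$ stable vertices for every $(y_1,\dots,y_n)\in E_m$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $m$.

\smallskip\noindent\textsc{The body.}
Write points as $(t,w)\in\R\times\R^{d-1}$. Let $a_1,\dots,a_{d-1}$ be the standard
basis of $\R^{d-1}$, and put $a_d:=(a_1+a_2)/2$ and $a_0:=(1,2,\dots,d-1)$. No two
of these $d+1$ vectors are parallel, and
\begin{equation}\label{eq:lambda}
 a_0=\sum_{i=1}^d\lambda_ia_i,\qquad\lambda_i>0,\qquad\sum_{i=1}^d\lambda_i\geq3,
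\end{equation}
with $\lambda_1=\frac12$, $\lambda_2=\frac32$, $\lambda_d=1$ and $\lambda_i=i$
otherwise. Put
\[
 \phi_i(t):=t^2\quad(0\leq i<d),\qquad\phi_d(t):=t^2+m^{-2}\sin mt,
\]
so that $\phi_i''\geq1$ for all $i$. For $\kappa>0$ and $z_0,\dots,z_d\in\Int L$,
define
\[
 f_i(t,w):=\ip{a_i}w+\kappa\phi_i(t),\qquad
 L_m:=\{x\in L:\ f_i(\pm x-z_i)\leq0,\ 0\leq i\leq d\},
\]
where both signs are imposed.

The support points of $L$ in the directions $\pm(0,a_i)$ are unique and pairwise
distinct. Take $z_i$ sufficiently close to the support point in direction
$(0,a_i)$, and then take $\kappa$ small. Then $(1-\eps)L\subseteq L_m$, and at each
point $\pm z_i$ all defining inequalities except its own are strict, uniformly in
$m$. Thus there is a $\delta>0$, with $B_\delta\subseteq\frac14L$, such that $L_m$
is described in each ball $B_\delta(\pm z_i)$ by the single inequality
$f_i(\pm x-z_i)\leq0$.

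\smallskip\noindent\textsc{The sample.}
We choose a small $\eta>0$, then a much smaller $\eta'>0$, and let $m\geq1/\eta'$.
Put $w^*:=-\eta a_0/|a_0|^2$, and consider
\begin{align*}
 y_i&=z_i+(\tau_i,\omega_i),&&|(\tau_i,\omega_i)|<\eta',\quad1\leq i\leq d,\\
 y_{d+1}&=-z_0-(\tau_0,\omega_0),&&|(\tau_0,\omega_0-w^*)|<\eta',
\end{align*}
together with arbitrary $y_i\in\frac14L$ for $i>d+1$. Inside $B_{\delta/2}$, the
set $X:=L_m\ominus\{y_1,\dots,y_n\}$ is given by
\begin{align}
 \ip{a_i}{w+\omega_i}+\kappa\phi_i(t+\tau_i)&\leq0,\qquad1\leq i\leq d,
 \label{eq:X1}\\
 \ip{a_0}{\omega_0-w}+\kappa(\tau_0-t)^2&\leq0.\label{eq:X2}
\end{align}
All these inequalities are strict at $x^*:=(0,w^*/2)$. They imply
$w_i\leq\eta'-\kappa(t+\tau_i)^2$ for $i<d$, and $\ip{a_0}w\geq-2\eta$. Hence
$|w|\leq C\eta$ and $|t|\leq C\sqrt\eta$. As $X$ is convex and $\eta$ is small, we
conclude that $X\subseteq B_{\delta/4}$.

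\smallskip\noindent\textsc{Many vertices.}
Replace \eqref{eq:X1} by equalities. The first $d-1$ of them determine $w$ as a
function of $t$, and the last one becomes
\begin{equation}\label{eq:sine}
 m^{-2}\sin m(t+\tau_d)+\alpha t+\beta=0,
\end{equation}
where
\[
 \alpha:=2\tau_d-\tau_1-\tau_2,\qquad
 \beta:=\frac{2\ip{a_d}{\omega_d}-\ip{a_1}{\omega_1}-\ip{a_2}{\omega_2}}{2\kappa}
 +\tau_d^2-\frac{\tau_1^2+\tau_2^2}2 .
\]
The map $(\tau_i,\omega_i)_{1\leq i\leq d}\mapsto(\alpha,\beta)$ is a submersion
which vanishes at the origin and does not depend on $m$. So the samples with
$|\alpha|,|\beta|\leq m^{-2}/4$ form a set of measure at least $cm^{-4}$. Fix such
a sample.

For $|t|\leq\eta'$ we have $|\alpha t+\beta|\leq m^{-2}/2$. Thus \eqref{eq:sine}
has a root between any two consecutive extrema of the sine, and hence at least $cm$
roots in this interval. At each root the sine is at most $1/2$ in absolute value,
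so the derivative of the left-hand side has absolute value at least
$\sqrt3/(2m)-1/(4m^2)>0$. The roots therefore give transversal points $x=(t,w)$.
They satisfy $|x|\leq C\eta'$, so that \eqref{eq:X2} is strict at $x$. Hence
$x+y_i\in\Int L_m$ for all $i>d$.

\smallskip\noindent\textsc{Stability.}
The outer normals at such a vertex are $n_i:=(\kappa\phi_i'(t+\tau_i),a_i)$. By
\eqref{eq:lambda},
\[
 u:=\sum_{i=1}^d\lambda_in_i=(2\kappa\vartheta,a_0),\qquad|\vartheta|\leq C\eta'.
\]
The point $z:=z_0+(\vartheta,-\kappa\vartheta^2a_0/|a_0|^2)$ lies in
$B_{\delta/4}(z_0)$ and is a regular boundary point of $L_m$ with outer normal $u$.
This is condition (a) of Definition~\ref{def:stable}.

Let $v=(s,\zeta)\in X-x$ be nonzero. Then $z+v\in\Int B_\delta(z_0)$. Since
$\phi_i''\geq1$, the inequalities \eqref{eq:X1} give
$\ip{n_i}v\leq-\kappa s^2/2$. Therefore,
\[
 f_0(z+v-z_0)=\ip uv+\kappa s^2\leq-\kappa s^2/2 .
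\]
The left-hand side is negative for $s=0$ as well, because the numbers $\ip{n_i}v$
are nonpositive and do not all vanish. This is condition (b).

Finally, let $E_m$ consist of the tuples $(y_i+x^*)_{i\leq n}$ obtained from the
selected samples. This translation preserves the measure and the number of stable
vertices, and it moves all points into $\Int L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The strictly convex regular bodies form a comeagre subset $\mathcal G$ of the Baire
space of origin symmetric convex bodies, see \cite{Klee}. Fix $n\geq d+1$, $p>4$
and $j\in\mathbb N$. Take $L\in\mathcal G$ and $L_m$ from
Lemma~\ref{lem:construction}. If $K_k\in\mathcal G$ converge to $L_m$, then each
tuple from $E_m$ eventually lies in $K_k^n$. By Lemma~\ref{lem:stable} and Fatou's
lemma, the moments computed for $K_k$ satisfy
\[
 \liminf_{k\to\infty}\E F_n^p\geq V_d(L)^{-n}(cm)^p\,cm^{-4}.
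\]
The right-hand side exceeds $j$ for large $m$. Such an $L_m$ has an open
neighbourhood in which every member of $\mathcal G$ satisfies $\E F_n^p>j$. Since
$L$ and $\eps$ are arbitrary, the union of these neighbourhoods is open and dense.
It remains to intersect $\mathcal G$ with these sets over all $n$, $j$ and rational
$p>4$.
\end{proof}

\section{Appendix}

The following consequence of the coarea formula is standard, compare
\cite[Chapter~13]{BCSS}.

\begin{lemma}\label{lem:fibration}
Let $G(w,y)$ be a $C^1$ map from an open subset of $\R^m\times\R^l$ to $\R^m$, whose
partial derivative $G_y$ has rank $m$ on $\{G=0\}$. For every measurable
$\varphi\geq0$,
\[
 \int_{\R^l}\sum_{w:\,G(w,y)=0}\varphi(w,y)\dd y
 =\int_{\R^m}\int_{\{y:\,G(w,y)=0\}}\varphi(w,y)\,
 \frac{|\det G_w|}{\det(G_yG_y^\top)^{1/2}}\dd\sH_{l-m}(y)\dd w .
\]
\end{lemma}

\begin{proof}
The set $\{G=0\}$ is an $l$-dimensional manifold. At a given point of it, multiply
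$(G_w,G_y)$ on the left by an invertible matrix to obtain $(P,Q)$ with
$PP^\top+QQ^\top=I$. This does not change the ratio of the determinants. The
projections of the tangent space to $\R^l$ and to $\R^m$ have Jacobians
\[
 \det(I-Q^\top Q)^{1/2}=|\det P|\quad\text{and}\quad
 \det(I-P^\top P)^{1/2}=\det(QQ^\top)^{1/2},
\]
respectively. By the area and coarea formulas, both sides of the identity equal the
integral of $\varphi\,|\det P|$ over $\{G=0\}$.
\end{proof}

\end{document}
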